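\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Pr}{\operatorname{Pr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\newtheorem{example}[proposition]{Example}

\title{Existence of metrics with curvature operator of prescribed signature}
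\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an existence $h$-principle for Riemannian metrics whose curvature operator is everywhere invertible. It holds on every manifold, closed ones included, and for every signature other than the two definite ones, for which it is false.

We also show that the full Riemann tensor can be prescribed, with arbitrarily small uniform error, up to the curvature of a single plane at each point. In particular, all eigenvalues of the curvature operator but one can be pinched around any given constant, on any manifold.

Neither differential relation is ample. Both results follow from a convex integration theorem that asks only for uniform ampleness along the given formal solution, near one direction at each point.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the $h$-principle for conditions on the full curvature tensor of a Riemannian metric. Throughout, $M$ is a connected smooth manifold without boundary, of dimension $n\geq 3$, and $N=\binom n2$. The curvature tensor $R_g$ of a metric $g$ is a quadratic form on $\Lambda^2TM$. The associated endomorphism, the \emph{curvature operator}, has $N$ real eigenvalues at each point.

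On \emph{open} manifolds, and without completeness, open invariant conditions on $R_g$ are governed by M. Gromov's $h$-principle \cite{Gr69}. For instance, M. Streil \cite{St} deduced from it that the sectional curvature can be confined to any open interval.

On \emph{closed} manifolds this fails. A positive curvature operator forces the manifold to be a spherical space form, by the theorem of C. B\"ohm and B. Wilking \cite{BW}, and a negative one forces it to be aspherical. It is a basic problem to decide which curvature conditions remain flexible; see \cite{Gr91, Lo95, Nar} for background. The classical flexibility results concern traces of $R_g$. J. Lohkamp proved them for negative Ricci and scalar curvature \cite{Lo94, Lo95}, and convex integration has recently been adapted to scalar curvature (see \cite{Wan} and the work of Aliouane, Rifford and Theilli\`ere used there). For the full tensor, C. B\"ar and B. Hanke \cite{BH} constructed on every manifold $C^{1,1}$ metrics of constant curvature on an open dense set. These metrics are not smooth in general, and no condition is imposed on the complement of that set.

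We consider two instances of the problem in which the metric is smooth and the condition must hold at every point. The formulations are ours; we have found no answer to either in the literature. Call a quadratic form \emph{nondegenerate of index $j$} if it has $j$ negative eigenvalues and no kernel.

\begin{question}\label{Q1}
Given $M$ and $j$, is there a complete metric on $M$ whose curvature operator is everywhere nondegenerate of index $j$? Are the obstructions purely homotopical?
\end{question}

\begin{question}\label{Q2}
How much of the curvature tensor can be prescribed, up to a small uniform error, on an arbitrary closed manifold? In particular, how many eigenvalues of the curvature operator can be pinched around a constant?
\end{question}

Our main theorem answers Question \ref{Q1}: the definite cases are the only ones with an obstruction beyond homotopy theory.

\begin{theorem}\label{main}
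Let $0<j<N$ and let $Q$ be a smooth field of algebraic curvature tensors on $M$, nondegenerate of index $j$. Then $Q$ is homotopic, through such fields, to the curvature tensor of a smooth metric. This metric can be taken arbitrarily close to any given one in the fine $C^1$ topology, and in particular complete.
\end{theorem}

The existence of $Q$ is a question about subbundles of $\Lambda^2TM$, which we treat in Section \ref{sec:formal}. It leads to the following statement.

\begin{corollary}\label{existence}
Let $0<j<N$. There is a complete metric on $M$ with curvature operator everywhere nondegenerate of index $j$ in each of these cases:
\begin{itemize}
\item[i)] $j\leq 2$ or $j\geq N-2$;
\item[ii)] $n\in\{3,5,6,7\}$, or $n=4$ and $M$ is orientable;
\item[iii)] $M$ is parallelizable.
\end{itemize}
For $n\leq 7$, such a metric exists if and only if $\Lambda^2TM$ has a subbundle of rank $j$.
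\end{corollary}

The answer to Question \ref{Q2} is that everything can be prescribed except the curvature of one plane. We write $\omega^2$ for $\omega\otimes\omega$.

\begin{theorem}\label{prescribe}
Let $g$ be a metric on $M$, let $Q$ be any smooth field of algebraic curvature tensors, and let $\eps:M\to(0,1)$ be continuous. There is a smooth metric $g'$ with $|g'-g|+|\nabla^g(g'-g)|<\eps$ such that, for every $x\in M$,
\[
\big|R_{g'}(x)-Q(x)-\mu\,(\alpha\wedge\beta)^2\big|<\eps(x)\qquad\text{for some }\mu\in\R,\ \alpha,\beta\in T_x^*M.
\]
One can take $\mu=0$ outside a closed set of arbitrarily small volume.
\end{theorem}

\begin{corollary}\label{pinching}
For every $\kappa\in\R$ and $\eps>0$, there is a complete metric on $M$ such that at each point:
\begin{itemize}
\item[i)] at least $N-1$ eigenvalues of the curvature operator lie in $(\kappa-\eps,\kappa+\eps)$;
\item[ii)] there is a tangent subspace of codimension $2$ such that every plane meeting it nontrivially has sectional curvature in $(\kappa-\eps,\kappa+\eps)$.
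\end{itemize}
\end{corollary}

Property ii) is an approximate form of \emph{$\kappa$-conullity at most two}. The exact condition is very restrictive, as shown by L. Florit and W. Ziller \cite{FZ} and by C. Gorodski and F. Guimar\~aes \cite{GG}. Corollary \ref{pinching} says that its approximate form imposes no topological restriction. In Section \ref{sec:sharp} we check that neither the exceptional eigenvalue nor the error $\eps$ can be removed.

Gromov's convex integration \cite[2.4]{Gr86} corrects one direction at a time. Each correction moves the formal solution far from where it was, so ampleness is needed again at the new position. Ampleness up to avoidance, due to J. Mart\'inez-Aguinaga and \'A. del Pino \cite{MP}, weakens this requirement but still iterates it. Our criterion, Theorem \ref{criterion}, involves the initial formal solution only, because the large excursions of different steps take place on \emph{disjoint} sets. This is possible since the same kind of curvature term can be produced in two ways: by an oscillation in a fixed direction, and by the Hessian of an arbitrary function (Lemma \ref{twoways}). The decomposition into primitive terms follows J. Nash \cite{Nash}, and the loops are Gromov's. Building blocks with disjoint supports also appear in the Mikado flows of \cite{DS} and in the metrics on $T^3$ of \cite[Section 1]{FZ}.

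Our results concern existence. We do not classify these metrics up to homotopy. For $n\geq 8$ and $3\leq j\leq N-3$ we reduce Question \ref{Q1} to a section problem (Proposition \ref{formal}), which we do not solve for every manifold.

\section{Curvature tensors}

\subsection{Algebraic curvature tensors}

Let $V$ be a Euclidean space of dimension $n$. We denote by $\SC(V)\subset\Sym^2(\Lambda^2V^*)$ the space of \textbf{algebraic curvature tensors}, that is, of those satisfying the first Bianchi identity. Its orthogonal complement is $\Lambda^4V^*$, where a $4$-form $\theta$ is viewed as the quadratic form $\omega\mapsto\theta(\omega\wedge\omega)$; see \cite[Chapter 1]{Be}. We identify quadratic forms with symmetric operators and use the operator norm.

The Kulkarni--Nomizu product of $A,B\in\Sym^2V^*$ is
\[
(A\owedge B)_{abcd}=A_{ac}B_{bd}+A_{bd}B_{ac}-A_{ad}B_{bc}-A_{bc}B_{ad}.
\]
It lies in $\SC(V)$, and $\xi^2\owedge\beta^2=(\xi\wedge\beta)^2$. The tensor $I_g=\frac12\, g\owedge g$ of constant curvature $1$ corresponds to the identity operator.

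\begin{lemma}\label{span}
The tensors $(\xi\wedge\beta)^2$ span $\SC(V)$.
\end{lemma}

\begin{proof}
An element of $\SC(V)$ orthogonal to all of them has zero sectional curvature, so it vanishes.
\end{proof}

We write $\SC(M)\to M$ for the bundle with fibres $\SC(T_xM)$. Norms and volumes refer to a fixed metric $g$ unless we say otherwise.

\subsection{The curvature of a perturbed metric}

In a chart, the $(0,4)$ curvature tensor of a metric $\hat g$ has the form
\[
R_{\hat g}=L(\hat g)+\Phi(\hat g,\partial\hat g),\qquad
L(h)_{abcd}=\tfrac12\big(\partial_b\partial_ch_{ad}+\partial_a\partial_dh_{bc}-\partial_a\partial_ch_{bd}-\partial_b\partial_dh_{ac}\big),
\]
where $\Phi$ is a smooth function of the $1$-jet. Hence, for $h$ small in $C^1$ and supported in a fixed compact subset of the chart,
\begin{equation}\label{linear}
|R_{\hat g+h}-R_{\hat g}-L(h)|\leq C\|h\|_{C^1}.
\end{equation}
The constant is uniform for $\hat g$ in a $C^1$-neighbourhood of a given metric. No bound on second derivatives is needed.

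\begin{lemma}\label{twoways}
Let $\xi=dx_1$. For a function $u(x)$ and a path of symmetric matrices $\Gamma(t)$,
\[
L\big(-2\,\Gamma(x_1)\big)=\xi^2\owedge\Gamma''(x_1),\qquad L\big(-2u\,\xi^2\big)=\xi^2\owedge\partial^2u,
\]
where $\partial^2u$ is the coordinate Hessian.
\end{lemma}

\begin{proof}
For a constant matrix $A$ the definitions give $L(uA)=-\frac12\,\partial^2u\owedge A$. Both formulas follow, since $\owedge$ is bilinear and symmetric.
\end{proof}

\section{Convex integration}

\subsection{Principal subspaces and ampleness}

A \textbf{curvature relation} is an open subset $\SR\subset\SC(M)$. A \textbf{formal solution} is a smooth section $Q$ of $\SR$. A \textbf{solution} is a smooth metric whose curvature tensor is a section of $\SR$.

\begin{definition}
The \textbf{principal subspace} of a nonzero covector $\xi\in T_x^*M$ is
\[
\Pr_\xi=\{\xi^2\owedge A: A\in\Sym^2T_x^*M\}=\Sym^2(\xi\wedge T^*_xM).
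\]
\end{definition}

It consists of the changes of curvature caused by changing the pure second derivative of the metric in the codirection $\xi$.

We call an open subset of a vector space \textbf{ample at $0$} if it contains $0$ and the convex hull of the component of $0$ is the whole space. This property passes to larger open sets and to preimages under linear surjections.

\begin{definition}\label{def:ample}
Let $Q$ be a formal solution of $\SR$ and let $\rho>0$. A nonzero $\xi\in T_x^*M$ is \textbf{$\rho$-ample} for $Q$ if
\[
\{X\in\Pr_\xi:\ Q(x)+X+E\in\SR\ \text{ for all } E\in\SC(T_xM)\text{ with }|E|\leq\rho\}
\]
is ample at $0$. It is \textbf{uniformly ample} for $Q$ if, for some $\rho>0$, it has a neighbourhood in $T^*M$ consisting of $\rho$-ample covectors.
\end{definition}

\subsection{Loops}

The next statement is an approximate version of Gromov's lemma on loops with prescribed average \cite{Gr86, EM}. We include a proof because we need precise control of supports.

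\begin{lemma}\label{loops}
Let $Z$ be a manifold, $W$ a finite-dimensional normed space, and $\Omega\subset Z\times W$ an open set whose fibres $\Omega_z$ are ample at $0$. Let $F:Z\to W$ be smooth with compact support, let $I\subset(0,1)$ be a closed interval of positive length, and let $\eta>0$. There is a smooth family $\gamma^s:Z\times\R/\Z\to W$, $s\in[0,1]$, supported in $\supp F\times I$, such that
\[
\gamma^0=0,\qquad \gamma^s(z,t)\in\Omega_z,\qquad \Big|\int_0^1\gamma^1(z,t)\,dt-F(z)\Big|<\eta .
\]
\end{lemma}

\begin{proof}
Write $I=[t_0,t_0+\ell]$ and $Z_0=\{|F|\geq\eta/2\}$. For $z_0\in Z_0$, the vector $F(z_0)/\ell$ is a convex combination of the endpoints of finitely many smooth paths in $\Omega_{z_0}$ starting at $0$. On a neighbourhood of $z_0$ inside $\{F\neq0\}$, these paths stay in $\Omega_z$ and $|F-F(z_0)|<\eta/2$.

Cover the compact set $Z_0$ by finitely many such neighbourhoods. Take nonnegative smooth functions compactly supported in them, with sum at most $1$ and equal to $1$ on $Z_0$, and multiply them by the convex coefficients. We get smooth functions $a_1,\dots,a_r\geq0$ and paths $b_i:[0,1]\to W$, with $b_i(0)=0$ and $b_i([0,1])\subset\Omega_z$ for $z\in\supp a_i$, such that
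\[
\sum_i a_i\leq1,\qquad \Big|\ell\sum_i a_i\,b_i(1)-F\Big|\leq\eta/2 .
\]

Put $T_i=t_0+\ell(a_1+\dots+a_i)$ and $T_0=t_0$. Let $\sigma:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\tau>0$ and $t\in[0,1]$ define
\[
\gamma^s(z,t)=\sum_i b_i\Big(s\,\sigma\Big(\frac{t-T_{i-1}(z)}{\tau}\Big)\,\sigma\Big(\frac{T_i(z)-t}{\tau}\Big)\Big).
\]
The $i$-th term vanishes unless $T_{i-1}(z)<t<T_i(z)$, which requires $a_i(z)>0$. So at most one term is nonzero, $\gamma^s(z,t)\in\Omega_z$, and the support is as stated. The average of $\gamma^1$ differs from $\ell\sum a_ib_i(1)$ by $O(\tau)$, uniformly in $z$. Take $\tau$ small.
\end{proof}

\section{Formal nondegenerate curvature tensors}\label{sec:formal}

Fix $0<j<N$, and let $\SR^j\subset\SC(M)$ be the curvature relation formed by the tensors that are nondegenerate of index $j$. A formal solution determines a subbundle of $\Lambda^2TM$ of rank $j$, the sum of its negative eigenspaces. In the converse direction one has to respect the Bianchi identity.

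\begin{definition}
A subspace $H\subset\Lambda^2V$ is \textbf{exceptional} if some nonzero $4$-form, seen as an operator, preserves $H$, is nonpositive on $H$, and is nonnegative on $H^\perp$.
\end{definition}

\begin{proposition}\label{formal}
The relation $\SR^j$ has a formal solution if and only if $\Lambda^2TM$ has a subbundle of rank $j$ with no exceptional fibre.
\end{proposition}

\begin{proof}
For $\dim H=j$, let $\mathcal K_H$ be the open convex cone of quadratic forms on $\Lambda^2V$ that are negative definite on $H$ and positive definite on $H^\perp$. Its elements are nondegenerate of index $j$.

By the separation theorem, $\mathcal K_H$ misses $\SC(V)$ exactly when some nonzero $\theta\in\SC(V)^\perp=\Lambda^4V^*$ pairs nonnegatively with $\mathcal K_H$. The off-diagonal block of an element of $\mathcal K_H$ is arbitrary. Hence this condition says that $\theta$ is block diagonal, nonpositive on $H$ and nonnegative on $H^\perp$. So $\mathcal K_H\cap\SC(V)$ is empty if and only if $H$ is exceptional.

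It follows that the negative bundle of a formal solution has no exceptional fibre. Conversely, if a subbundle $H$ has no exceptional fibre, the sets $\mathcal K_{H_x}\cap\SC(T_xM)$ form an open subset of $\SC(M)$ with nonempty convex fibres. A partition of unity gives a section.
\end{proof}

\begin{lemma}\label{codim}
Exceptional subspaces of dimension $j$ exist only if $3\leq j\leq N-3$. In that range they form a compact semialgebraic subset of $\Gr_j(\Lambda^2V)$ of codimension at least $3N-8-\binom n4$.
\end{lemma}

\begin{proof}
Let $\theta\neq0$ have $p$ negative and $q$ positive eigenvalues. If $\theta$ is nonzero on a $4$-plane $V'$, its restriction to $\Lambda^2V'$ has signature $(3,3)$. Thus $p,q\geq3$.

A subspace that is exceptional because of $\theta$ is the sum of the negative eigenspaces of $\theta$ and of a subspace of $\ker\theta$. So $p\leq j\leq N-q$, and these subspaces form a Grassmannian of dimension
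\[
(j-p)(N-j-q)\leq(j-3)(N-j-3).
\]
The pairs $(\theta,H)$ with $|\theta|=1$ therefore form a compact semialgebraic set of dimension at most $\binom n4-1+(j-3)(N-j-3)$. Project to $\Gr_j(\Lambda^2V)$, which has dimension $j(N-j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{existence} from Theorem \ref{main}]
We only have to find formal solutions. A subbundle of rank $j$ is necessary. By Proposition \ref{formal} and Lemma \ref{codim}, it is sufficient if $j\leq2$ or $j\geq N-2$, which covers $n=3$. For $n=4,5,6,7$ the bound in Lemma \ref{codim} equals $9,17,22,20$. It exceeds $n$, so a generic perturbation of any subbundle has no exceptional fibre. This proves the last assertion.

A bundle of rank $N$ over an $n$-manifold has $N-n$ pointwise independent sections. So $\Lambda^2TM$ has subbundles of all ranks $j\leq N-n$ and, taking complements, of all ranks $j\geq n$. For $n\geq5$ these are all ranks. For $n=4$ only $j=3$ is missing, and it is provided by $\Lambda^2_+$ when $M$ is oriented. For $n=3$ we have $\Lambda^2TM\cong TM\otimes\det TM$, and $M$ has a nowhere vanishing vector field. This gives i) and ii).

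For iii), take a coframe $(e^a)$ and the tensor $\sum_{a<b}\pm(e^a\wedge e^b)^2$ with $j$ minus signs.
\end{proof}

\section{$h$-principle for curvature relations}

We first prove a general criterion. We then apply it to Theorem \ref{prescribe} and, after a reduction, to Theorem \ref{main}.

\subsection{A criterion along one formal solution}

\begin{theorem}\label{criterion}
Let $Q$ be a formal solution of a curvature relation $\SR$. Suppose that each cotangent space contains a covector that is uniformly ample for $Q$. Let $g$ be a metric, $\eps:M\to(0,1)$ a continuous function, and $v>0$. Then $\SR$ has a solution $g'$ such that:
\begin{itemize}
\item[i)] $|g'-g|+|\nabla^g(g'-g)|<\eps$;
\item[ii)] $R_{g'}$ is homotopic to $Q$ through formal solutions;
\item[iii)] $|R_{g'}-Q|<\eps$ outside a closed set of volume less than $v$.
\end{itemize}
\end{theorem}

\begin{definition}
A \textbf{primitive term} is a tensor $\xi^2\owedge B$, where $\xi$ is the differential of the first coordinate of a chart with relatively compact domain $U\subset M$, and $B$ is a smooth symmetric $2$-tensor with compact support in $U$. We record it as $(U,\xi,B)$.
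\end{definition}

\begin{lemma}\label{decomposition}
Under the hypotheses of Theorem \ref{criterion}, there are a finite or countable sequence of primitive terms $(U_m,\xi_m,B_m)$ and numbers $\rho_m>0$ such that the $U_m$ form a locally finite cover of $M$, each $\xi_m$ is $\rho_m$-ample for $Q$ throughout $U_m$, and
\[
Q-R_g=\sum_m\xi_m^2\owedge B_m .
\]
\end{lemma}

\begin{proof}
Near a given point $x$ there is an open set of $\rho$-ample covectors that meets $T^*_xM$. The squares of the elements of a nonempty open subset of $T_x^*M$ span $\Sym^2T_x^*M$. So we can choose functions $f_1,\dots,f_r$ on a small neighbourhood $U$ of $x$ such that each $df_i$ is $\rho$-ample, each $f_i$ is the first coordinate of a chart on $U$, and the $df_i^2$ form a frame of $\Sym^2T^*U$.

By Lemma \ref{span}, the bundle map $(B_i)\mapsto\sum_i df_i^2\owedge B_i$ is onto $\SC(U)$, so it has a smooth linear right inverse. Take a locally finite cover by such sets, split $Q-R_g$ with a partition of unity, and apply the right inverses.
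\end{proof}

The following proposition is the heart of the proof. It realises one primitive term, at the cost of an excursion $A$ on a compact set $P$. At the same time it realises the other terms near $P$, so that they will not need to be treated there again.

\begin{proposition}\label{step}
Let $\hat g$ be a metric and $(U,\xi,B)$ a primitive term. Let $O$ be an open neighbourhood of $\supp B$ with compact closure in $U$. Let $\Omega\subset\Sym^2T^*U$ be open, with fibres ample at $0$. Let $(U_l,\xi_l,B_l)$ be finitely many further primitive terms.

For every $\eta>0$ there are a metric $\hat g'$, a compact set $P\subset O$, primitive terms $(U_l,\xi_l,B_l')$, and a smooth homotopy $A^s$, $s\in[0,1]$, of sections of $\Omega$, such that:
\begin{itemize}
\item[a)] $\hat g'-\hat g$ and all $B_l'-B_l$ have compact support in $O$;
\item[b)] $\|\hat g'-\hat g\|_{C^1}<\eta$ and $\vol P<\eta$;
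\item[c)] $A^0=0$, every $A^s$ is supported in $P$, and $P\cap\supp B_l'=\emptyset$ for all $l$;
\item[d)] with $A=A^1$,
\[
\Big|R_{\hat g'}-R_{\hat g}+\sum_l\xi_l^2\owedge(B_l'-B_l)-\xi^2\owedge(B+A)\Big|<\eta .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Use the coordinates $x$ of $U$, so that $\xi=dx_1$, and put $K=\supp B$. It suffices to obtain b) and d) with $C\eta$ in place of $\eta$, where $C$ does not depend on $\eta$. We choose loops first, then a large integer $k$, and last a small $\delta\in(0,1]$.

\medskip
\noindent\textbf{Step 1: loops.}
Take $\chi\in C_c^\infty((-1,1)^n)$ with $\sum_{z\in\Z^n}\chi(y-z)=1$. Call the class $c(z)\in(\Z/2)^n$ the \emph{colour} of $z$, and set
\[
\chi_c(y)=\sum_{c(z)=c}\chi(y-z).
\]
These $2^n$ functions are $2\Z^n$-periodic and add up to $1$. Choose pairwise disjoint closed intervals $I_c\subset(0,1)$ of total length less than $\eta$.

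For each colour, apply Lemma \ref{loops} on $Z=U\times(\R^n/2\Z^n)$ to the map $F=-\chi_c(y)B(x)$ and the interval $I_c$. Let $\gamma^s(x,y,t)$ be the sum of the resulting families. Since the intervals are disjoint, $\gamma^s(x,y,t)\in\Omega_x$. The $t$-average $\bar\gamma$ of $\gamma^1$ satisfies $|\bar\gamma+B|\leq C\eta$. Define
\[
A^s(x)=\gamma^s(x,\,x/\delta,\,kx_1/\delta).
\]

\medskip
\noindent\textbf{Step 2: the oscillation.}
Let $\Gamma(x,y,t)$ be the solution of $\partial_t^2\Gamma=\gamma^1-\bar\gamma$ that is $1$-periodic in $t$ with zero average. It is smooth, periodic in $y$, and zero for $x\notin K$. Put
\[
h_0(x)=-2\,\delta^2k^{-2}\,\Gamma(x,\,x/\delta,\,kx_1/\delta).
\]
In a second derivative of $h_0$, all terms are $O(1/k)$, uniformly in $\delta\leq1$, except the one in which both derivatives fall on the last variable. By the first formula of Lemma \ref{twoways}, that term contributes $\xi^2\owedge(\gamma^1-\bar\gamma)$ to $L(h_0)$. We fix $k$ so large that, for all $\delta\leq 1$,
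\begin{equation}\label{h0}
|L(h_0)-\xi^2\owedge(B+A)|\leq C\eta .
\end{equation}
From now on, constants in $O(\cdot)$ may depend on all choices made so far, but not on $\delta$. We have $\|h_0\|_{C^1}=O(\delta)$.

\medskip
\noindent\textbf{Step 3: the set $P$.}
For $z\in\Z^n$ consider the compact set
\[
\Sigma_z=\{y\in z+\supp\chi:\ ky_1\in I_{c(z)}+\Z\}.
\]
These sets are pairwise disjoint. For different colours this holds because the intervals $I_c$ are disjoint. For equal colours it holds because the cubes $z+(-1,1)^n$ are disjoint.

The family is locally finite and, $k$ being an integer, $2\Z^n$-periodic. Hence there is a $2\Z^n$-periodic family of functions $\psi_z\in C_c^\infty(z+(-1,1)^n)$ with pairwise disjoint supports and with $\psi_z=1$ near $\Sigma_z$. Their derivatives are bounded independently of $z$ and $\delta$.

Let $\mathcal Z$ be the finite set of those $z$ for which $\delta\Sigma_z$ meets $K$. Choose points $x_z\in K\cap\delta\Sigma_z$, and set
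\[
P=\bigcup_{z\in\mathcal Z}\delta\Sigma_z .
\]
Every $A^s$ is supported in $P$. For small $\delta$, the functions $\psi_z(x/\delta)$ with $z\in\mathcal Z$ are supported in $O$; in particular $P\subset O$. On $P$ we have $kx_1/\delta\in\bigcup_cI_c+\Z$. Since $O$ is bounded and $\delta/k\leq1$, this gives $\vol P\leq C\eta$.

\medskip
\noindent\textbf{Step 4: the other terms near $P$.}
Fix $l$, and let $w$ be the coordinates of $U_l$, so that $\xi_l=dw_1$. For $z\in\mathcal Z$ with $x_z\in\supp B_l$, define
\[
p_{l,z}=\tfrac12\,B_l(x_z)\big(w-w(x_z),\,w-w(x_z)\big),\qquad u_l=\sum_z\psi_z(x/\delta)\,p_{l,z},
\]
the sum being over these $z$. The set $K\cap\supp B_l$ is compact in $O\cap U_l$. So for small $\delta$ the function $u_l$ is smooth and supported in a fixed compact subset of $O\cap U_l$. On the support of $\psi_z(x/\delta)$ we have $p_{l,z}=O(\delta^2)$ and $dp_{l,z}=O(\delta)$. Therefore $\|u_l\|_{C^1}=O(\delta)$.

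We claim that
\begin{equation}\label{taylor}
|B_l-\partial_w^2u_l|=O(\delta)\quad\text{on }P.
\end{equation}
Each piece $\delta\Sigma_z$ has diameter $O(\delta)$. If $x_z\in\supp B_l$, then $\partial^2_wu_l$ equals the constant matrix $B_l(x_z)$ near that piece. Otherwise $u_l$ vanishes near the piece and $B_l(x_z)=0$. In both cases \eqref{taylor} follows because $B_l$ is Lipschitz.

By continuity, \eqref{taylor} persists on a neighbourhood of $P$ in $O$. Let $\zeta$ be a smooth function with values in $[0,1]$, compactly supported in that neighbourhood and equal to $1$ near $P$. It is never differentiated below. Set
\[
h_l=-2u_l\,\xi_l^2,\qquad B_l'=(1-\zeta)(B_l-\partial_w^2u_l).
\]
Then $B_l'$ has compact support in $U_l\setminus P$, and $B_l'-B_l$ has compact support in $O$. Write $L_w$ for the operator $L$ of the chart $w$. The second formula of Lemma \ref{twoways} gives
\begin{equation}\label{hl}
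L_w(h_l)+\xi_l^2\owedge(B_l'-B_l)=-\zeta\,\xi_l^2\owedge(B_l-\partial_w^2u_l)=O(\delta).
\end{equation}

\medskip
\noindent\textbf{Step 5: conclusion.}
Let $\hat g'=\hat g+h_0+\sum_lh_l$. Each of the finitely many perturbations is $O(\delta)$ in $C^1$. Add them one at a time, applying \eqref{linear} to each in its own chart:
\[
R_{\hat g'}-R_{\hat g}=L(h_0)+\sum_lL_w(h_l)+O(\delta).
\]
Together with \eqref{h0} and \eqref{hl}, this proves b) and d) for small $\delta$. Properties a) and c) were checked above.
\end{proof}

\begin{remark}
The cutoffs $\psi_z$ make $\partial_w^2u_l$ large between the pieces of $P$. This does no harm, because the resulting error is again a primitive term with the same covector $\xi_l$. The list of terms still to be treated therefore does not grow.
\end{remark}

\begin{proof}[Proof of Theorem \ref{criterion}]
Take the decomposition of Lemma \ref{decomposition}. Since the cover is locally finite, we may decrease $\eps$ so that $\eps\leq\rho_m$ on $U_m$ for all $m$. Let
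\[
\Omega_m=\{A\in\Sym^2T^*U_m:\ Q+\xi_m^2\owedge A+E\in\SR\ \text{ whenever }|E|\leq\rho_m\}.
\]
This set is open, because closed balls are compact, and its fibres are ample at $0$. Choose $0<\eta_m<2^{-m}\min(v,\inf_{U_m}\eps)$.

Start with $g_0=g$ and $B_l^0=B_l$. We construct metrics $g_m$, disjoint compact sets $P_1,\dots,P_m$, and tensors $B^m_l$ for $l>m$, compactly supported in $U_l\setminus(P_1\cup\dots\cup P_m)$, such that
\begin{equation}\label{induction}
R_{g_m}+\sum_{l>m}\xi_l^2\owedge B_l^m=Q+\sum_{i\leq m}\big(\xi_i^2\owedge A_i^1+E_i\big).
\end{equation}
Here $A_i^s$ is a homotopy of sections of $\Omega_i$ supported in $P_i$, with $A_i^0=0$, and $E_i$ is supported in $U_i$, with $|E_i|<\eta_i$.

For $m=0$ this is Lemma \ref{decomposition}. To pass from $m-1$ to $m$, apply Proposition \ref{step} to $g_{m-1}$, $(U_m,\xi_m,B_m^{m-1})$, $\Omega_m$ and $\eta_m$. Take $O$ disjoint from $P_1,\dots,P_{m-1}$, as the inductive hypothesis allows. As further terms take the finitely many with $l>m$ and $U_l\cap U_m\neq\emptyset$, and leave the rest unchanged. Properties a) and c) give the conditions on supports, and d) gives \eqref{induction}.

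The sequence $g_m$ is eventually constant on every compact set. Its limit $g'$ is smooth and satisfies i), and
\[
R_{g'}=Q+\sum_i\xi_i^2\owedge A_i^1+E,\qquad |E|<\eps .
\]
At each point at most one term of the sum is nonzero. The definition of $\Omega_i$, together with the fact that the $U_i$ cover $M$ and $0\in\Omega_i$, shows that
\[
Q+\sum_i\xi_i^2\owedge A_i^s+sE,\qquad s\in[0,1],
\]
is a path of sections of $\SR$. Thus $g'$ is a solution and ii) holds. For iii), use the closed set $\bigcup_iP_i$.
\end{proof}

\subsection{Prescribing the curvature up to one plane}

\begin{proof}[Proof of Theorem \ref{prescribe}]
Let $\SR$ be the open set of tensors $Q(x)+\mu(\alpha\wedge\beta)^2+E$ with $|E|<\eps(x)$. If $\rho<\eps(x)$ and $\xi\in T_x^*M$ is nonzero, the set in Definition \ref{def:ample} contains every line $\R\,(\xi\wedge\beta)^2$. These lines span $\Pr_\xi$, so the convex hull of their union is $\Pr_\xi$. Hence every nonzero covector is uniformly ample for $Q$, and Theorem \ref{criterion} applies.
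\end{proof}

\begin{proof}[Proof of Corollary \ref{pinching}]
Apply Theorem \ref{prescribe} to a complete metric $g$ and $Q=\kappa I_g$, with a sufficiently small constant error. Then $g'$ is complete and $I_{g'}$ is close to $I_g$. So at each point
\begin{equation}\label{shape}
R_{g'}=\kappa I_{g'}+\mu\,(e^1\wedge e^2)^2+E,\qquad |E|_{g'}<\eps,
\end{equation}
for some $\mu$ and some $g'$-orthonormal pair $e^1,e^2$. The eigenvalues of $\kappa I_{g'}+E$ lie in $(\kappa-\eps,\kappa+\eps)$, and those of a rank one perturbation interlace them. This gives i). The form $e^1\wedge e^2$ vanishes on every plane that meets $\ker e^1\cap\ker e^2$ nontrivially, which gives ii).
\end{proof}

\subsection{Reduction to tensors with traceless inverse}

We now turn to $\SR^j$, with $0<j<N$. A nondegenerate $Q$ is an isomorphism $\Lambda^2V\to\Lambda^2V^*$, and $Q^{-1}$ is a quadratic form on $\Lambda^2V^*$.

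\begin{lemma}\label{traceless}
Every formal solution of $\SR^j$ is homotopic to one with $\tr Q^{-1}=0$ everywhere.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $Q(x)$. Both signs occur, so the maximal interval around $t=0$ on which $Q(x)+tI_g$ is nondegenerate is bounded. On this interval the function
\[
\tr\,(Q(x)+tI_g)^{-1}=\sum_i\frac1{\lambda_i+t}
\]
has negative derivative and runs from $+\infty$ to $-\infty$. Its unique zero $t(x)$ is smooth in $x$ by the implicit function theorem. The required homotopy is $Q+s\,t(x)I_g$.
\end{proof}

The next lemma is where the Bianchi identity enters.

\begin{lemma}\label{direction}
Let $Q\in\SC(V)$ be nondegenerate, with $\tr Q^{-1}=0$. There is a covector $\xi$ such that $Q^{-1}$ takes both signs on $\xi\wedge V^*$.
\end{lemma}

\begin{proof}
Consider the polynomial $q(\xi,\beta)=Q^{-1}(\xi\wedge\beta,\xi\wedge\beta)$, which is symmetric in $\xi$ and $\beta$. If $q$ vanished identically, Lemma \ref{span} would show that $Q^{-1}$ pairs to zero with all of $\SC(V)$. But its pairing with $Q$ is $\tr(Q^{-1}Q)=N$. So $q(e^1,e^2)\neq0$ for some orthonormal basis $(e^a)$. Since $\sum_{a<b}q(e^a,e^b)=\tr Q^{-1}=0$, the polynomial $q$ takes both signs.

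The open sets $Y_\pm=\{\xi:\ \pm q(\xi,\beta)>0\text{ for some }\beta\}$ are therefore nonempty. Suppose they are disjoint, and take $\xi\in Y_+$ and $\beta\in Y_-$. Then $q(\xi,\beta)\geq0$ because $\xi\notin Y_-$, and $q(\xi,\beta)\leq0$ because $\beta\notin Y_+$. Thus $q$ vanishes on the open set $Y_+\times Y_-$, hence identically, which is a contradiction. Any $\xi\in Y_+\cap Y_-$ will do.
\end{proof}

\subsection{Uniform ampleness for $\SR^j$}

\begin{proposition}\label{ample}
Let $Q$ be a formal solution of $\SR^j$ and let $\xi\in T_x^*M$. If $Q(x)^{-1}$ takes both signs on $\xi\wedge T_x^*M$, then $\xi$ is uniformly ample for $Q$.
\end{proposition}

\begin{proof}
Let $J=\operatorname{diag}(1,-1)$. Let $\mathcal S$ be the set of symmetric $2\times2$ matrices with one eigenvalue $\geq1$ and one eigenvalue $\leq-1$. It is path-connected, it contains $J$, and $|S^{-1}|\leq1$ for $S\in\mathcal S$. Its convex hull is $\Sym^2\R^2$, because $S_0\pm tJ\in\mathcal S$ for any symmetric $S_0$ and large $t$.

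Call a linear map $\iota:\R^2\to\xi\wedge T_x^*M$ \emph{adapted} if $\iota^*Q^{-1}\iota=J$. For such a map, and $S\in\mathcal S$, put
\[
Q_S=Q+\iota\,(S-J)\,\iota^*\ \in\ Q+\Pr_\xi .
\]
The matrix $T=J-JS^{-1}J$ satisfies $T+(S-J)JT=SJT=S-J$. Multiplying out, we find that $Q_S$ is invertible, with
\begin{equation}\label{inverse}
Q_S^{-1}=Q^{-1}-Q^{-1}\iota\,T\,\iota^*Q^{-1},\qquad |Q_S^{-1}|\leq|Q^{-1}|+2\,|Q^{-1}|^2|\iota|^2 .
\end{equation}
The bound does not depend on $S$.

Every $\omega\in\xi\wedge T_x^*M$ with $Q^{-1}(\omega,\omega)>0$ lies in the image of an adapted map: together with a negative vector it spans a plane of signature $(1,1)$. These $\omega$ form a nonempty open set, so their squares span $\Pr_\xi$. Hence there are adapted maps $\iota_1,\dots,\iota_r$ with
\begin{equation}\label{spanning}
\Pr_\xi=\sum_{a=1}^r\iota_a\,(\Sym^2\R^2)\,\iota_a^* .
\end{equation}

Write the two columns of $\iota_a$ as $\xi\wedge\beta_a^\pm$, and extend the $\beta_a^\pm$ to local $1$-forms. For $\xi'$ near $\xi$ in $T^*M$, apply the Gram--Schmidt process for $Q^{-1}$ to the pair $\xi'\wedge\beta^\pm_a$. This produces adapted maps that depend continuously on $\xi'$. On a neighbourhood of $\xi$, condition \eqref{spanning} persists and the bounds in \eqref{inverse} are at most a constant $C$.

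Let $\rho=1/(2C)$. If $|E|\leq\rho$, each $Q_S+E$ is nondegenerate. It has index $j$, since it is connected to $Q_J=Q$ through nondegenerate tensors. So, throughout this neighbourhood, the set in Definition \ref{def:ample} contains
\[
\bigcup_a\iota_a\,(\mathcal S-J)\,\iota_a^* .
\]
This union is path-connected and contains $0$. Its convex hull contains each summand of \eqref{spanning}, and hence the whole principal subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{traceless} we may assume that $\tr Q^{-1}=0$. Lemma \ref{direction} and Proposition \ref{ample} then give a uniformly ample covector at each point. Theorem \ref{criterion} produces the metric and the homotopy. If the given metric $g$ is complete and $\eps\leq1/2$, then $g'\geq g/2$ is complete as well.
\end{proof}

\section{The definite case and sharpness}\label{sec:sharp}

The tensors $I_g$ and $-I_g$ are nondegenerate of index $0$ and $N$ on every manifold. However, a closed manifold with positive curvature operator is a spherical space form \cite{BW}, and one with negative curvature operator is aspherical by the Cartan--Hadamard theorem. The manifold $S^2\times S^{n-2}$ is neither. So Theorem \ref{main} fails for $j=0$ and $j=N$ in every dimension, and for $\kappa\neq0$ the number $N-1$ in Corollary \ref{pinching} is optimal.

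The error term cannot be removed either.

\begin{proposition}
Let $M$ be a closed oriented $4$-manifold of nonzero signature. There is a universal constant $c>0$ with the following property. If a metric $g'$ has curvature of the form \eqref{shape} at every point, with $|E|_{g'}\leq\eps$ and $|\mu|\leq\Lambda$, then
\[
\eps\,(|\kappa|+\Lambda+\eps)\,\vol(M,g')\geq c .
\]
In particular $\eps=0$ is impossible.
\end{proposition}

\begin{proof}
The first Pontryagin form is a constant multiple of $\sum_{a,b}\Theta_{ab}\wedge\Theta_{ab}$, where the $\Theta_{ab}$ are the curvature $2$-forms in an orthonormal frame. It is quadratic in the curvature. For the tensor $\kappa I_{g'}+\mu(e^1\wedge e^2)^2$, each $\Theta_{ab}$ is a multiple of $e^a\wedge e^b$, so this expression vanishes. Hence the Pontryagin form of $g'$ is bounded by $C\eps(|\kappa|+\Lambda+\eps)$. By Hirzebruch's signature theorem, its integral is three times the signature.
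\end{proof}

Finally, the classical convex integration theorem applies to neither of our relations.

\begin{example}
Let $0<j<N$, and let $Q=\sum_{a<b}\pm(e^a\wedge e^b)^2$ have $j$ minus signs. Since $\max(j,N-j)\geq n-1$, we can give the same sign to all $n-1$ terms containing $e^1$. The component of $Q$ in $\SR^j\cap(Q+\Pr_{e^1})$ then consists of the tensors that are definite, with that sign, on $e_1\wedge V$. It is a proper convex subset, so $\SR^j$ is not ample.

For the relation of Theorem \ref{prescribe}, consider the slice in the direction $e^1$ through $Q+\mu(e^2\wedge e^3)^2$, with $\mu$ large. By interlacing, every element $X\in\Pr_{e^1}$ that can be added within the relation has $|X|<\eps$. This slice is nonempty and bounded, so it is not ample.
\end{example}

\end{document}
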